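# Optimal polygenic prediction from GWAS summary statistics and a finite reference panel under arbitrary genetic architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polygenic scores are usually trained on marginal summary statistics together with a reference panel that is too small to estimate linkage disequilibrium (LD) consistently. We determine how accurately any method can predict from these two inputs. Genotypes are Gaussian, and the LD blocks have general spectra, uniformly random eigenvectors and sizes proportional to the panel size. The genetic effects may be dense, sparse or dependent.

We first derive the likelihood of the summary statistics given the panel. Up to a vanishing Kullback–Leibler divergence per variant, it is Gaussian, and its mean and covariance are explicit nonlinear functions of the panel LD matrix. It differs from the likelihood in common use, and it contains a noise term that does not decrease with the GWAS sample size. We then show that, for every distribution of effects, the optimal out-of-sample $R^2$ is given by the Bayes error of this Gaussian model, except possibly at phase transitions. A predictor that does not know the LD spectrum attains it. Consequences include a formula for the effective sample size and a ceiling on accuracy that no GWAS sample size can remove.

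## 1 Introduction

Most polygenic scores are built without access to the training individuals. A genome-wide association study (GWAS) with $n\times p$ genotype matrix $X$ and trait $y=X\beta+\epsilon$ releases the marginal estimator $\widehat\beta_S=n^{-1}X^Ty$. This vector estimates $\Sigma\beta$, where $\Sigma$ is the LD matrix. The analyst then estimates $\Sigma$, block by block, from a reference panel $W$ of $n_w$ individuals. A panel often has about as many individuals as an LD block has variants, so the error in this estimate is not negligible.

Zhao and Zhu (2019) obtained the limiting accuracy of the marginal and ridge-type estimators for general $\Sigma$. Their aim was to understand what shared summary data can deliver, and they asked whether nonlinear shrinkage or the block structure of $\Sigma$ could improve prediction. Their estimators are linear in $y$, and their accuracy is insensitive to sparsity. The methods used in practice are nonlinear and are designed to exploit it.

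This paper addresses the underlying question. Given $\widehat\beta_S$ and $W$, what is the best accuracy for a given genetic architecture, and which method reaches it?

### 1.1 The class of reference panel-based predictors

Let $S=\mathrm{Diag}(S_1,\dots,S_K)$ collect the sample LD matrices of the $K$ blocks in the panel, and let $p_k$ be the size of block $k$. Many methods (Vilhjálmsson et al., 2015; Mak et al., 2017; Zhu and Stephens, 2017; Ge et al., 2019) combine a prior or penalty with a version of the plug-in likelihood

$$\widehat\beta_S\mid\beta,W\ \sim\ \mathcal N(S\beta,\ S/n).\tag{1}$$

This distribution is singular when $p_k>n_w$, and it can then produce improper posteriors (Dun et al., 2024). We show that the correct large-sample likelihood has independent blocks, with

$$\widehat\beta_{S,k}\mid\beta,W\ \sim\ \mathcal N\Big(M_k\beta_k,\ \ \frac{M_k}{n}+\frac{\|\beta_k\|^2}{p_k}\,\Delta_k\Big).\tag{2}$$

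The matrices $M_k$ and $\Delta_k$ share the eigenvectors of $S_k$, and their eigenvalues are computed from those of $S_k$.

### 1.2 Overview of main results

- (Likelihood) The Kullback–Leibler divergence from the true conditional law of $\widehat\beta_S$ to (2) is $o(p)$ (Theorem 1).
- (Accuracy of a given method) Once the new individual is counted in the panel, every method that is Lipschitz in $\widehat\beta_S$ has the same limiting accuracy under the true model and under (2) (Theorem 2).
- (Optimal accuracy) For every distribution of $\beta$, the best accuracy over all measurable predictors is determined by the Bayes error of (2). It is attained by a slightly smoothed posterior mean based on (2) (Theorem 3).

Three messages for GWAS applications follow.

- (Effective sample size) For inverse Wishart LD spectra, (2) amounts to linear shrinkage of $S$ and an explicit reduction of $n$ in each block (Corollary 1).
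- (Saturation) For independent effects with any fixed distribution, accuracy stays below its genetic upper limit by a margin that does not depend on $n$ (Corollary 2).
- (Marginal estimator) For Gaussian effects, the accuracy of the marginal estimator found by Zhao and Zhu is the limit of the optimal accuracy as the panel becomes small relative to the blocks (Corollary 3).

### 1.3 Related work and novelty

Zhao, Zheng and Zhu (2022) and Su et al. (2024) derive the exact risks of ridge and lasso estimators built on a reference panel. Huang et al. (2018) give error bounds for a sparse estimator. These results concern particular estimators and give no lower bound over all methods.

Benner et al. (2017) observed empirically that the panel must grow with the GWAS. Frostig and Heller (2022) derive the extra variance caused by the panel when the number of variants is fixed. Dun et al. (2024) repair the singularity of (1) by projection. To our knowledge, neither the likelihood nor the optimal accuracy was previously known when block size and panel size are proportional.

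The matrix $M_k$ is the nonlinear shrinkage estimator of Ledoit and Péché (2011); see also Ledoit and Wolf (2020). Lolas (2020) and Robinson and Latimer (2025) optimize over spectral shrinkage rules in classification and testing. Such rules are linear in the noisy vector, so their risks depend on a few traces. An arbitrary prior requires control of the whole conditional distribution, which is a mixture over the unknown eigenvectors of $\Sigma$.

Our main step is to show that this mixture is almost unchanged by rotations among neighbouring eigenvectors of $S_k$. This forces its score function to be almost linear. The tool is integration by parts on the orthogonal group, in the spirit of the Stein–Haff and Schwinger–Dyson identities. One by-product is a weak form of quantum ergodicity (compare Bourgade and Yau, 2017). To pass from likelihoods to prediction errors, we use the classical link between information and estimation (Duncan, 1970; Guo et al., 2005).

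### 1.4 Outline and notation

Section 2 gives the model. Section 3 derives the likelihood and Section 4 the prediction accuracy. Section 5 contains a numerical illustration, and Section 6 discusses limitations. All proofs are in the supplementary material.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|x\|_S^2=x^TSx$, and $\mathrm{KL}$ for Kullback–Leibler divergence. For a distribution $H$, $b_a=\int t^a\,dH(t)$. The letter $C$ denotes constants that do not depend on $n$, $n_w$ or $p$.

## 2 Modeling framework

### 2.1 Cross-trait prediction

The training trait and the trait of a new individual with genotype $z$ are

$$y=X\beta+\epsilon\qquad\text{and}\qquad y_z=z^T\eta+\epsilon_z .$$

The analyst knows $z$, so **we count $z^T$ as the last of the $n_w$ rows of $W$**. We set $S_k=n_w^{-1}W_k^TW_k$, where $W_k$ contains the columns in block $k$.

A *predictor* $\widehat y$ is any measurable function of $(\widehat\beta_S,W)$. This includes ordinary scores $z^T\widehat\beta$ whose weights use only the other rows of $W$. Its out-of-sample $R^2$ is

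$$A^2(\widehat y)=1-\frac{E(y_z-\widehat y)^2}{Ey_z^2},\qquad A^2_{\rm opt}=\sup_{\widehat y}A^2(\widehat y).$$

Equivalently, $A^2_{\rm opt}$ is the largest possible value of $(Ey_z\widehat y)^2/(Ey_z^2\,E\widehat y^2)$.

Let $h_\beta^2\in(0,1)$ and $h_\eta^2$ be the heritabilities of the two traits, and let $\varphi$ be their genetic correlation. We use the standardized quantities

$$\gamma=\frac{\sqrt p\,\beta}{h_\beta},\qquad x=\frac{\sqrt p\,\widehat\beta_S}{h_\beta},\qquad \lambda=\frac{p}{nh_\beta^2}.$$

### 2.2 Model assumptions and definitions

Fix a constant $\kappa>1$.

**Condition 1** (SNP data).

(a) $\Sigma=\mathrm{Diag}(\Sigma_1,\dots,\Sigma_K)$ with $\Sigma_k=O_kD_kO_k^T$. The $O_k$ are independent Haar orthogonal matrices. The $D_k$ are deterministic diagonal matrices with entries in $[1/\kappa,\kappa]$ and trace $p_k$. Given $\Sigma$, the rows of $X$ and $W$ are i.i.d. $\mathcal N(0,\Sigma)$.

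(b) As $n_w\to\infty$, we have $c_k=p_k/n_w\in[1/\kappa,\kappa]$, $\log K=o(n_w)$ and $p/n\to\omega\in(0,\infty)$.

(c) Let $H_k$ be the empirical spectral distribution of $\Sigma_k$. The distribution that gives mass $p_k/p$ to the pair $(H_k,c_k)$ converges weakly to a limit $\Pi$.

This covers a single block. It also covers the practical case of many blocks and a panel much smaller than the GWAS.

**Condition 2** (Genetic effects and random errors).

(a) The effects $(\beta,\eta)$, the triple $(\Sigma,X,W)$, the errors $\epsilon\sim\mathcal N\{0,(1-h_\beta^2)I_n\}$ and the centered error $\epsilon_z$ are independent.

(b) There are known constants $\varsigma_k\in[1/\kappa,\kappa]$ with $\sum_kp_k\varsigma_k=p$ such that

$$E\sum_k\big(\|\gamma_k\|-\sqrt{\varsigma_kp_k}\big)^2=o(p).$$

(c) $E(\eta\mid\beta)=\varphi(h_\eta/h_\beta)\beta$ and $Ey_z^2\to1$.

Part (b) fixes only the local heritabilities $h_k^2=h_\beta^2\varsigma_kp_k/p$. The law $\pi$ of $\gamma$ is otherwise arbitrary and may vary with $p$. For example, independent coordinates from a fixed law with second moment one satisfy (b) with $\varsigma_k=1$. Same-trait prediction is the case $\eta=\beta$.

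**Remark 1** (Structured LD). Suppose the LD matrix is $\Psi^{1/2}\Sigma\Psi^{1/2}$, where $\Psi$ is any known positive definite matrix, such as the LD of a related population. Multiply genotypes and summary statistics by $\Psi^{-1/2}$ and effects by $\Psi^{1/2}$. This restores Condition 1. The transformed effects are dependent, which Condition 2 allows. Thus only the *uncertainty* about LD needs to be rotationally invariant.

## 3 Marginal estimator given the reference panel

### 3.1 Eigenvalue corrections

For block $k$ and $\operatorname{Im}\zeta>0$, define

$$\widehat m_0=\frac{\operatorname{tr}(S_k-\zeta I)^{-1}}{p_k},\quad \widehat\theta=1-c_k(1+\zeta\widehat m_0),\quad \widehat m_1=\frac{1+\zeta\widehat m_0}{\widehat\theta},\quad \widehat m_2=\frac{1+\zeta\widehat m_1}{\widehat\theta}.\tag{3}$$

For a bandwidth $\xi>0$, let

$$\widehat\delta_a(s)=\frac{\operatorname{Im}\widehat m_a(s+i\xi)}{\operatorname{Im}\widehat m_0(s+i\xi)},\qquad a=1,2.$$

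Clip $\widehat\delta_1$ to $[1/\kappa,\kappa]$, and then clip $\widehat\delta_2$ to $[\widehat\delta_1^2,\kappa^2]$. The bandwidth tends to zero slowly, as specified in Lemma S3. Set

$$M_k=\widehat\delta_1(S_k),\qquad \Delta_k=\widehat\delta_2(S_k)-M_k^2,\qquad N_k=\varsigma_k\Delta_k+\lambda M_k,$$

and let $M$ and $N$ be the corresponding block-diagonal matrices.

The function $\widehat\delta_a(s)$ estimates the quadratic form of $\Sigma_k^a$ at an eigenvector of $S_k$ with eigenvalue $s$. When $(H_k,c_k)\to(H,c)$, we denote its target by $\delta_a(s)$ and the limiting spectral distribution of $S_k$ by $\mu$. Lemma S1 gives the precise definitions.

### 3.2 Asymptotic likelihood

Let $P$ be the true law, with $\Sigma$ integrated out. The *working model* $Q$ has the same law of $(\gamma,W)$, and

$$x\mid\gamma,W\ \sim\ \mathcal N(M\gamma,N).\tag{4}$$

In the original units, this is (2) with $h_k^2$ in place of $\|\beta_k\|^2$.

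**Theorem 1.** *Under Conditions 1 and 2, let $\mathcal D=\mathrm{KL}\{P(x\in\cdot\mid\gamma,W)\,\|\,\mathcal N(M\gamma,N)\}$. Then*

$$E\{(1+\|S\|)\,\mathcal D\}=o(p).$$

Since $\pi$ may be a point mass, the theorem holds uniformly over fixed effect vectors with the given local heritabilities.

**Remark 2** (Two sources of noise). The term $\lambda M_k$ is the sampling error of the GWAS. The term $\varsigma_k\Delta_k$ is the variance of $(\Sigma_k-M_k)\gamma_k$, the signal that passes through unresolved LD. It does not depend on $n$. Also, $N\succeq(\lambda/\kappa)I$, so the working posterior is proper for every proper prior, even when $S$ is singular.

**Corollary 1.** *Suppose $\Pi$ is the point mass at $(H_v,c)$, where*

$$H_v(dt)=\frac{\{4v(1+v)-(t-1-2v)^2\}_+^{1/2}}{2\pi vt^2}\,dt$$

*is the limiting inverse Wishart spectrum with mean one and variance $v$. Then*

$$\delta_1(s)=\frac{vs+c}{v+c},\qquad \delta_2=\delta_1^2+\frac{vc}{v+c}\,\delta_1,$$

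*and these functions may replace their estimates in Theorems 1–3. Apart from clipping, the working model is then $\widehat\beta_{S,k}\sim\mathcal N(M_k\beta_k,\,M_k/n_k^{\rm eff})$, with*

$$M_k=\frac{vS_k+c_kI}{v+c_k},\qquad \frac1{n_k^{\rm eff}}=\frac1n+\frac{h_k^2}{n_w+p_k/v}.\tag{5}$$

Linear shrinkage is known to be optimal for estimating $\Sigma$ in this family (Bun et al., 2017). Equation (5) shows that the sample size must be corrected as well.

## 4 The class of all predictors

### 4.1 Out-of-sample and in-panel errors

To an estimator $\widehat\gamma=\widehat\gamma(x,S)$ we attach the predictor $\widehat y=\varphi h_\eta p^{-1/2}z^T\widehat\gamma$, and we write $A^2(\widehat\gamma)$ for its accuracy.

**Proposition 1.** *Under Conditions 1 and 2,*

$$A^2(\widehat\gamma)=\varphi^2h_\eta^2\,\frac{E\|\gamma\|^2-E\|\gamma-\widehat\gamma\|_S^2}{p\,Ey_z^2}.$$

*Moreover, $E(\gamma\mid x,W)$ is a function of $(x,S)$, and its predictor attains $A^2_{\rm opt}$.*

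Theorem 1 removes the unknown $\Sigma$ from the likelihood, and Proposition 1 removes it from the loss. Together they give the following result.

**Theorem 2.** *Under Conditions 1 and 2, suppose that $x\mapsto\widehat\gamma(x,S)$ is $C$-Lipschitz for every $S$ and that $E_Q\|\gamma-\widehat\gamma\|_S^2=O(p)$. Then*

$$A^2(\widehat\gamma)=\varphi^2h_\eta^2\big\{1-p^{-1}E_Q\|\gamma-\widehat\gamma\|_S^2\big\}+o(1).$$

Examples include ridge regression, soft thresholding, and the lasso with a ridge-regularized LD matrix.

### 4.2 Optimal out-of-sample *R*-squared

Posterior means for sparse priors need not be Lipschitz, so the optimum requires a separate argument. For $l>0$, let $Q_l$ be model (4) with $\lambda$ replaced by $l$, and define

$$R(l)=p^{-1}E_{Q_l}\big\|\gamma-E_{Q_l}(\gamma\mid x,W)\big\|_S^2 .$$

This is the Bayes error of a Gaussian linear model whose design, noise covariance and loss are all known to the analyst. It is bounded and nondecreasing in $l$.

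**Theorem 3.** *Assume Conditions 1 and 2.*

*(a) For every $\pi$ and every fixed $\varepsilon\in(0,\omega/h_\beta^2)$,*

$$\varphi^2h_\eta^2\{1-R(\lambda+\varepsilon)\}-o(1)\ \le\ A^2_{\rm opt}\ \le\ \varphi^2h_\eta^2\{1-R(\lambda-\varepsilon)\}+o(1).$$

*The left bound is achieved by an explicit estimator that does not use the $D_k$. It averages working posterior means computed after adding Gaussian noise of covariance at most $\varepsilon M$ to $x$.*

*(b) If $\pi$ is log-concave, then $A^2_{\rm opt}=\varphi^2h_\eta^2\{1-R(\lambda)\}+o(1)$. The working posterior mean $E_Q(\gamma\mid x,W)$ itself attains this value.*

**Remark 3** (Sharpness). By Helly's theorem, $R$ converges along subsequences to a monotone function $R_\infty$. Along such a subsequence, part (a) gives

$$A^2_{\rm opt}\to\varphi^2h_\eta^2\{1-R_\infty(\omega/h_\beta^2)\}$$

for all but countably many $\omega$. The exceptions are the jumps of $R_\infty$, that is, the phase transitions of the working model.

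**Corollary 2.** *Suppose $\Pi$ is the point mass at $(H,c)$ and $H$ has variance $b_2-1>0$. Let the $\gamma_j$ be i.i.d. from a fixed law with mean zero and variance one. Let $\mathrm{mmse}(t)>0$ be the Bayes error for estimating $\gamma_1$ from $\sqrt t\,\gamma_1+\mathcal N(0,1)$. There is a constant $C_\kappa$, depending only on $\kappa$, such that for every $\omega>0$,*

$$\limsup A^2_{\rm opt}\le\varphi^2h_\eta^2\Big\{1-\mathrm{mmse}\Big(\frac{C_\kappa}{b_2-1}\Big)\Big\}.$$

With known LD, the accuracy tends to $\varphi^2h_\eta^2$ as $\omega\to0$. The gap in Corollary 2 is therefore due to the panel.

**Corollary 3.** *Suppose $\Pi$ is the point mass at $(H,c)$ and $\gamma\sim\mathcal N(0,I_p)$. Write $\lambda$ for its limit $\omega/h_\beta^2$. Then $A^2_{\rm opt}\to\varphi^2h_\eta^2\,\Phi(c)$, where*

$$\frac{b_2^2}{b_3+\lambda b_2}\ \le\ \Phi(c)=\int\frac{s\,\delta_1(s)^2}{\delta_2(s)+\lambda\delta_1(s)}\,d\mu(s)\ \le\ \int\frac{t^2}{t+\lambda}\,dH(t).$$

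*The function $\Phi(c)$ tends to the left bound as $c\to\infty$ and to the right bound as $c\to0$.*

The left bound corresponds to the marginal estimator in Theorem 1 of Zhao and Zhu (2019). The right bound corresponds to ridge regression with known LD.

## 5 Numerical results

Table 1 evaluates (5) for a block with $p_k=600$ and $v=4$. The entries are values of the asymptotic formula and are not simulations.

**Table 1.** Effective sample size $n_k^{\rm eff}$, in thousands.

| Local heritability $h_k^2$ | GWAS size $n$ | $n_w=500$ | $n_w=5{,}000$ | $n_w=50{,}000$ |
|---|---|---|---|---|
| 0.03% | $10^6$ | 684 | 945 | 994 |
| 0.03% | $\infty$ | 2,167 | 17,167 | 167,167 |
| 1% | $10^6$ | 61 | 340 | 834 |
| 1% | $\infty$ | 65 | 515 | 5,015 |

For a GWAS of one million people, a panel of 500 costs about a third of the sample in the weaker block. It costs more than 90% in a block that explains 1% of the trait variance.

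## 6 Discussion

Prediction from summary statistics with unknown LD reduces to a Gaussian linear model that can be computed from the panel. Existing Bayesian methods can keep their priors and replace (1) by (2).

The results have several limitations.

- They assume Gaussian genotypes, known block boundaries, and rotationally invariant uncertainty about LD in the sense of Remark 1.
- The optimal predictor uses the prior and the local heritabilities. We do not study its computational cost or give a rate for the bandwidth.
- A divergence of $o(p)$ controls genome-wide averages. It does not guarantee calibration at an individual variant.
- For non-Gaussian priors, we express the optimum through $R$ and do not reduce it to a scalar formula. That is a question about linear models with rotationally invariant designs; see Li et al. (2022).

## 7 Supplementary material

### 7.1 RMT lemmas and standard inequalities

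The following lemma collects results of Silverstein (1995), Silverstein and Choi (1995) and Ledoit and Péché (2011).

**Lemma S1.** *Consider a sequence of blocks with $(H_k,c_k)\to(H,c)$. The spectral distribution of $S_k$ converges weakly in probability to a law $\mu$ that is absolutely continuous apart from a possible atom at zero. For $a=0,1,2$ and $\operatorname{Im}\zeta>0$,*

$$\frac1{p_k}\operatorname{tr}\Sigma_k^a(S_k-\zeta I)^{-1}\ \to_p\ m_a(\zeta)=\int\frac{t^a\,dH(t)}{\theta t-\zeta},\qquad \theta=1-c(1+\zeta m_0).$$

Since $\kappa^{-a}I\preceq\Sigma_k^a\preceq\kappa^aI$, the function $m_a$ is the Stieltjes transform of a measure $\delta_a\mu$ with $\kappa^{-a}\le\delta_a\le\kappa^a$. This defines $\delta_a$.

As $b_0=b_1=1$, the $m_a$ satisfy recursion (3). Hence, for fixed $\xi$, $\widehat\delta_a$ converges in probability, uniformly on compact sets, to

$$\delta_{a,\xi}(s)=\operatorname{Im}m_a(s+i\xi)\big/\operatorname{Im}m_0(s+i\xi).$$

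These limits are unaffected by the clipping, because $\delta_{1,\xi}^2\le\delta_{2,\xi}$ by the Cauchy–Schwarz inequality. Fatou's theorem on Poisson integrals gives $\delta_{a,\xi}\to\delta_a$ $\mu$-almost everywhere as $\xi\to0$.

Put $u=\zeta/\theta$. Then $-1/u$ is the Stieltjes transform of the limiting spectrum of $n_w^{-1}W_kW_k^T$, so $\operatorname{Im}u>0$. The equation for $m_0$ and its imaginary part give

$$\zeta=u+c+c\int\frac{t^2\,dH(t)}{u-t},\qquad c\int\frac{t^2\,dH(t)}{|u-t|^2}<1.\tag{6}$$

Let $L=\kappa(2+\sqrt\kappa)^2$. We have $P\{\|S_k\|>\kappa(1+\sqrt{c_k}+t)^2\}\le e^{-n_wt^2/2}$ (Davidson and Szarek, 2001). Since $\log K=o(n_w)$, a union bound yields

$$E\big[(1+\|S\|)\,1\{\|S\|>L\}\big]\to0.\tag{7}$$

We also use three standard inequalities for probability measures $\nu,\nu'$ (Bakry et al., 2014; Boucheron et al., 2013).

- **(I1)** If $\nu$ is Gaussian with covariance $N$, then $\mathrm{KL}(\nu'\|\nu)\le\frac12\|N\|\,E_{\nu'}\|\nabla\log(d\nu'/d\nu)\|^2$.
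- **(I2)** If $\nu$ is $\alpha$-strongly log-concave, its covariance is at most $I/\alpha$. Moreover, $\nu'$ and $\nu$ have a coupling with mean squared distance at most $2\,\mathrm{KL}(\nu'\|\nu)/\alpha$.
- **(I3)** If $G-E_\nu G$ is sub-Gaussian under $\nu$ with variance proxy $\alpha$, then $|E_{\nu'}G-E_\nu G|^2\le2\alpha\,\mathrm{KL}(\nu'\|\nu)$.

### 7.2 Rotations of neighbouring eigenvectors

Let $\sigma^2=1-h_\beta^2$, $V=\beta^T\Sigma\beta+\sigma^2$ and $f=\Sigma^{1/2}\beta/\sqrt V$. Conditioning the Gaussian matrix $X$ on $y$ gives the exact representation

$$x=\chi\Sigma\gamma+(\lambda\chi V)^{1/2}\Sigma^{1/2}(I-ff^T)^{1/2}g.\tag{8}$$

Here $\chi=\|y\|^2/(nV)\sim\chi_n^2/n$ and $g\sim\mathcal N(0,I_p)$ are independent of each other and of $(\Sigma,\gamma,W)$. Define

$$r=(\lambda\chi V)^{-1/2}\Sigma^{-1/2}(I-ff^T)^{-1/2}g,\qquad \bar r=E(r\mid\gamma,x,W).$$

Then $-r$ is the gradient in $x$ of the log-density of $x$ given $(\Sigma,\gamma,\chi)$. Consequently, $-\bar r$ is the gradient of the log-density of $x$ given $(\gamma,W)$. Since $1-\|f\|^2=\sigma^2/V$,

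$$E(rr^T\mid\Sigma,\gamma,W)\preceq CI.\tag{9}$$

Now fix a block and write $d=p_k$. Condition on $W$, and write $\mathbb E$ for the conditional expectation. Use coordinates in which $S_k=\mathrm{Diag}(s_1,\dots,s_d)$ with $s_1\ge\dots\ge s_d$. Let $\Omega=\Sigma_k^{-1}$ and $\bar\Omega_j=\mathbb E\,\Omega_{jj}$. For an interval $J$ of indices, define

$$\rho_J^2=n_w\max_{i,j\in J}|s_i-s_j|\ \max_{i,j\in J}|\bar\Omega_i-\bar\Omega_j|.$$

Let $\mathcal P_J$ be the orthogonal projection onto the vectors that are supported on $J$ and orthogonal to both $\gamma_J$ and $x_J$.

**Lemma S2.**

*(i) For any partition of $\{1,\dots,d\}$ into intervals,*

$$\sum_J\rho_J\le(\kappa n_ws_1)^{1/2},\qquad \sum_J\rho_J^2\le\kappa n_w\max_J\max_{i,j\in J}|s_i-s_j|.$$

*(ii) Let $B=\Sigma_k$ or $\Sigma_k^2$, and let $\bar B_J$ be the average of $B_{jj}$ over $J$. Then*

$$\mathbb E\sum_{j\in J}(B_{jj}-\bar B_J)^2\le C(1+|J|^{1/2}\rho_J).$$

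*(iii) If $\pi$ is invariant under rotations within blocks and $|J|\ge6$, then $\mathbb E\|\mathcal P_J\bar r\|^2\le C|J|\rho_J$.*

**Proof.** Parts (i) and (ii) do not involve $\gamma$, so we may assume throughout that $\pi$ is invariant. An orthogonal $d\times d$ matrix $O$ acts on $\mathcal Z=(\Sigma,\gamma,x,r)$ by conjugating $\Sigma_k$ and rotating block $k$ of each vector. The unconditional law of $\mathcal Z$ is invariant under this action. Relative to it, the law given $W$ has density $\exp\{-n_w\operatorname{tr}(\Omega S_k)/2\}$ times an invariant factor.

For antisymmetric $\Gamma$, let $\partial_\Gamma F$ be the derivative of $F(e^{t\Gamma}\mathcal Z)$ at $t=0$. Differentiating the invariance relation gives

$$\mathbb E\,\partial_\Gamma F=\mathbb E\Big[F\sum_{i<j}\Gamma_{ij}\ell_{ij}\Big],\qquad \ell_{ij}=n_w(s_i-s_j)\Omega_{ij}.\tag{10}$$

Identity (10) also holds conditionally on $(\gamma,x)$, for any $\Gamma=\Gamma(\gamma,x,W)$ with $\Gamma\gamma_k=\Gamma x_k=0$. To see this, note that under the unconditional law $\mathcal Z$ is distributed as $O\mathcal Z$ with an independent Haar matrix $O$. Given $\mathcal Z$, $O\gamma_k$ and $Ox_k$, this matrix is uniform on a coset of the stabilizer of the last two vectors. Hence the law of $\mathcal Z$ given $(\gamma,x)$ is invariant under rotations that fix $\gamma_k$ and $x_k$, and the same differentiation applies.

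(i) Take $\Gamma_{ij}=-\Gamma_{ji}=1$, with all other entries zero. For any power $B$ of $\Sigma_k$, we have $\partial_\Gamma B_{ij}=B_{jj}-B_{ii}$ and $\partial_\Gamma B_{ii}=2B_{ij}$. With $F=\Omega_{ij}$, (10) reads

$$\bar\Omega_j-\bar\Omega_i=n_w(s_i-s_j)\,\mathbb E\,\Omega_{ij}^2.$$

Thus $\bar\Omega_j$ is nondecreasing in $j$, and it takes values in $[0,\kappa]$. Its oscillations over the intervals therefore sum to at most $\kappa$, while those of $s_j$ sum to at most $s_1$. Both bounds follow, the first by Cauchy–Schwarz. The same identity gives

$$\mathbb E\,\ell_{ij}^2=n_w(s_i-s_j)(\bar\Omega_j-\bar\Omega_i)\le\rho_J^2\qquad(i,j\in J).\tag{11}$$

(ii) With $F=B_{ij}B_{ii}$, (10) gives

$$\mathbb E\,B_{ii}(B_{ii}-B_{jj})=2\,\mathbb EB_{ij}^2-\mathbb E\,B_{ij}B_{ii}\ell_{ij}.$$

Sum over $i\ne j$ in $J$. The left side becomes $|J|\,\mathbb E\sum_{j\in J}(B_{jj}-\bar B_J)^2$. Since $\sum_{i,j\in J}B_{ij}^2\le\kappa^4|J|$, Cauchy–Schwarz and (11) bound the right side by $C|J|+C|J|^{3/2}\rho_J$.

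(iii) Choose an orthonormal basis $\psi_1,\dots,\psi_q$ of the range of $\mathcal P_J$, measurable in $(\gamma,x,W)$, with $\psi_1^T\bar r=\|\mathcal P_J\bar r\|$. Here $q\ge|J|-2$. For $l\ge2$, apply the conditional form of (10) with

$$\Gamma=\psi_1\psi_l^T-\psi_l\psi_1^T,\qquad F=\psi_l^Tr.$$

Then $\partial_\Gamma F=-\psi_1^Tr$ and $\sum_{i<j}\Gamma_{ij}\ell_{ij}=\psi_1^T\ell\,\psi_l$. Summing over $l$ gives

$$(q-1)\|\mathcal P_J\bar r\|\le E\Big[\Big(\sum_{i,j\in J}\ell_{ij}^2\Big)^{1/2}\|r_J\|\ \Big|\ \gamma,x,W\Big].$$

The matrix $\ell$ is a function of $(\Sigma,W)$. Jensen's inequality, (9) and (11) therefore give $\mathbb E\|\mathcal P_J\bar r\|^2\le C|J|\rho_J^2$. By (9) alone, the same quantity is at most $C|J|$. Finally, $\min(1,\rho_J^2)\le\rho_J$. ∎

From now on, each block is written in an eigenbasis of its $S_k$, and sums over $j$ run over all $p$ coordinates unless stated otherwise.

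**Lemma S3.** *If $\xi\to0$ sufficiently slowly, then*

$$E\sum_j\big\{(\Sigma^a)_{jj}-\widehat\delta_a(s_j)\big\}^2=o(p),\qquad a=1,2.\tag{12}$$

**Proof.** First take a sequence of single blocks with $(H_k,c_k)\to(H,c)$, and put $B=\Sigma_k^a$. Sums in this step run over that block. By Lemma S1, the measure with mass $B_{jj}/d$ at $s_j$ converges weakly in probability to $\delta_a\mu$.

Group the indices according to the cell $[i\varepsilon,(i+1)\varepsilon)$ that contains $s_j$. By (7) and Lemma S2(i)–(ii),

$$d^{-1}E\sum_jB_{jj}^2\le d^{-1}E\sum_J|J|\bar B_J^2+C\sqrt\varepsilon+o(1).$$

The first term on the right converges to $\sum_{\mathcal C}(\int_{\mathcal C}\delta_a\,d\mu)^2/\mu(\mathcal C)$, where $\mathcal C$ runs over cells of positive mass. This is at most $\int\delta_a^2\,d\mu$. Let $\varepsilon\to0$ and expand the square. For every bounded continuous $\phi$, we obtain

$$\limsup\ d^{-1}E\sum_j\{B_{jj}-\phi(s_j)\}^2\le\int(\delta_a-\phi)^2\,d\mu.\tag{13}$$

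For fixed $\xi$, we may put $\widehat\delta_a$ on the left and $\delta_{a,\xi}$ on the right. The right side is bounded and tends to zero with $\xi$.

To average over blocks, choose block $k$ with probability $p_k/p$. By Condition 1(c) and Skorokhod's theorem, these choices can be coupled so that $(H_k,c_k)$ converges almost surely. Fatou's lemma and dominated convergence show that the left side of (12), divided by $p$, vanishes as $p\to\infty$ and then $\xi\to0$. A diagonal argument gives a sequence $\xi\to0$ in $\{1,1/2,1/3,\dots\}$ for which (12) holds. Every more slowly decreasing such sequence also works. ∎

Apart from being spectral functions of the $S_k$ with the stated bounds, the corrections enter Theorems 1–3 only through (12).

### 7.3 Proof of Theorem 1

Let $\tilde r=N^{-1}(x-M\gamma)$. By (I1),

$$E(\mathcal D\mid W)\le C\,E(\|\bar r-\tilde r\|^2\mid W).$$

The right side is at most $Cp$ for every $W$, by (8) and (9). In view of (7), it suffices to prove that $E\mathcal D=o(p)$.

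Both models are equivariant under rotations within blocks, so $E(\mathcal D\mid\gamma)$ depends only on the norms $\|\gamma_k\|$. We may therefore assume that $\pi$ is invariant. It remains to show that $E\|\bar r-\tilde r\|^2=o(p)$.

**Step 1: a Gaussian coupling.** Write $\gamma_k=\|\gamma_k\|\gamma_k^\circ/\|\gamma_k^\circ\|$. The $\gamma_k^\circ\sim\mathcal N(0,\varsigma_kI)$ are independent of each other, of the norms, and of $(\Sigma,W,\chi,g)$. Define

$$x^\circ=\Sigma\gamma^\circ+\lambda^{1/2}\Sigma^{1/2}g,\qquad r^\circ=\lambda^{-1/2}\Sigma^{-1/2}g.$$

Condition 2(b) gives $E\|\gamma-\gamma^\circ\|^2=o(p)+O(K)=o(p)$. It follows that $V\to1$ in $L^1$. Since $V\ge\sigma^2$, both $(\chi V)^{1/2}$ and $(\chi V)^{-1/2}$ tend to one in $L^2$. The rank-one factors in $x$ and $r$ contribute $O(1)$ to the mean squared differences. Hence

$$E\big(\|\gamma-\gamma^\circ\|^2+\|x-x^\circ\|^2+\|r-r^\circ\|^2\big)=o(p).\tag{14}$$

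**Step 2: a decomposition.** Split the indices of each block into intervals $J$ with sizes between $n_w^{1/4}$ and $3n_w^{1/4}$, and let $\mathcal P=\sum_J\mathcal P_J$. For $J$ in block $k$, let $\alpha_J$ and $\alpha'_J$ be the averages of $\Sigma_{jj}$ and $(\Sigma^2)_{jj}$ over $J$. Define

$$N_J=\varsigma_k(\alpha'_J-\alpha_J^2)+\lambda\alpha_J\ge\lambda/\kappa,\qquad r'_J=\frac{x_J-\alpha_J\gamma_J}{N_J},\qquad e=r-r'.$$

We have $\mathcal Pr'=0$, and both $\mathcal P$ and $\tilde r$ are functions of $(\gamma,x,W)$. Therefore

$$\bar r-\tilde r=\mathcal P\bar r+E\big\{(I-\mathcal P)e+(r'-\tilde r)\ \big|\ \gamma,x,W\big\}.$$

We show that $\mathcal P\bar r$, $r'-\tilde r$ and $(I-\mathcal P)e$ each have mean squared norm $o(p)$.

**Step 3: the term $\mathcal P\bar r$.** Lemma S2(i) and (iii) give $E\|\mathcal P\bar r\|^2\le CKn_w^{3/4}$. This is $o(p)$, because $p\ge Kn_w/\kappa$.

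**Step 4: the term $r'-\tilde r$.** Lemma S2(i) and (ii) give

$$E\sum_J\sum_{j\in J}\big[(\Sigma_{jj}-\alpha_J)^2+\{(\Sigma^2)_{jj}-\alpha'_J\}^2\big]\le CKn_w^{3/4}.$$

Together with (12), this yields

$$E\sum_J\sum_{j\in J}\big\{(M_{jj}-\alpha_J)^2+(N_{jj}-N_J)^2\big\}=o(p).$$

Each coordinate of $r'-\tilde r$ is linear in $(x_j,\gamma_j)$. Its coefficients are bounded functions of $(\Sigma,W)$, of size at most $C(|M_{jj}-\alpha_J|+|N_{jj}-N_J|)$. By (14), we may replace $(x,\gamma)$ by $(x^\circ,\gamma^\circ)$, whose coordinates have bounded second moments given $(\Sigma,W)$. Thus $E\|r'-\tilde r\|^2=o(p)$.

**Step 5: the term $(I-\mathcal P)e$.** Define $e^\circ$ like $e$, using $(r^\circ,x^\circ,\gamma^\circ)$. Given $(\Sigma,W)$, the vector $(e^\circ,\gamma^\circ,x^\circ)$ is centered Gaussian with covariance of bounded norm. Since $Er^\circ\gamma^{\circ T}=0$ and $Er^\circ x^{\circ T}=I$, the Gram matrix of $(e_J^\circ,\gamma_J^\circ,x_J^\circ)$, divided by $|J|$, has conditional mean

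$$\begin{pmatrix}*&0&0\\0&\varsigma_k&\varsigma_k\alpha_J\\0&\varsigma_k\alpha_J&\varsigma_k\alpha'_J+\lambda\alpha_J\end{pmatrix}.$$

Its entries have conditional variances $O(1/|J|)$. The lower $2\times2$ submatrix of the mean has bounded entries and determinant $\varsigma_kN_J\ge\lambda/\kappa^2$.

Choose $J$ at random with probability $|J|/p$. By (14), the normalized Gram matrix of $(e_J,\gamma_J,x_J)$ equals the displayed matrix up to $o_p(1)$. On $J$, the map $I-\mathcal P$ projects onto the span of $\gamma_J$ and $x_J$. Hence

$$\|\{(I-\mathcal P)e\}_J\|^2/|J|\to_p0.$$

This variable is at most $\|e_J\|^2/|J|$, which is uniformly integrable. Indeed, $\|e_J^\circ\|^2/|J|$ is bounded in $L^2$, and $\|e_J-e_J^\circ\|^2/|J|\to0$ in $L^1$. Taking expectations gives $E\|(I-\mathcal P)e\|^2=o(p)$. ∎

### 7.4 Proofs of the prediction results

**Proof of Proposition 1.** Given $(\Sigma,\gamma,x)$, the rows of $W$ are exchangeable, and $S$ does not depend on their order. Hence

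$$E\{z^T(\gamma-\widehat\gamma)\}^2=n_w^{-1}E\|W(\gamma-\widehat\gamma)\|^2.$$

Replacing one $W_k$ by $-W_k$ changes neither the joint law nor $S$. Terms that involve two different blocks therefore vanish, and the right side equals $E\|\gamma-\widehat\gamma\|_S^2$. Also, $E(z^T\gamma)^2=E\|\gamma\|^2$, because $E\Sigma=I$.

Condition 2 gives $E(y_z\mid\gamma,x,W)=\varphi h_\eta p^{-1/2}z^T\gamma$. Expanding $E(y_z-\widehat y)^2$ now gives the formula. The best predictor is

$$E(y_z\mid x,W)=\varphi h_\eta p^{-1/2}z^TE(\gamma\mid x,W).$$

The last conditional expectation depends on $W$ only through $S$, which is sufficient for $\Sigma$. ∎

Condition 2(b) implies that $\|\gamma\|^2/p\to1$ in $L^1$. It therefore remains to study the loss $\|\gamma-\widehat\gamma\|_S^2$.

**Proof of Theorem 2.** By (I2), the two conditional laws of $x$ given $(\gamma,W)$ have a coupling $(x^P,x^Q)$ with mean squared distance at most $C\mathcal D$. Thus

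$$E\|\widehat\gamma(x^P,S)-\widehat\gamma(x^Q,S)\|_S^2\le C\,E(\|S\|\mathcal D)=o(p).$$

The triangle inequality completes the proof. ∎

**Proof of Theorem 3(b).** The working posterior is strongly log-concave, because $M^2N^{-1}\succeq I/C$. Its mean has Jacobian $\mathrm{Cov}_Q(\gamma\mid x,W)MN^{-1}$ in $x$, which is bounded by (I2). Theorem 2 therefore gives its accuracy.

By the chain rule, the expected divergence from the true posterior to the working posterior, given $W$, is at most $E(\mathcal D\mid W)$. By (I2), the excess loss of the working posterior mean is

$$E\|E_P(\gamma\mid x,W)-E_Q(\gamma\mid x,W)\|_S^2\le C\,E(\|S\|\mathcal D)=o(p).\qquad∎$$

**Proof of Theorem 3(a).**

*Truncation.* Let $\pi'$ be $\pi$ conditioned on $\|\gamma\|^2\le2p$, an event whose probability tends to one. In each model considered, the Bayes losses for $\pi$ and $\pi'$ differ by $o(p)$. One inequality follows by revealing the event. The other follows by using the $\pi'$ posterior mean under $\pi$, since its squared norm is at most $2p$ and $\|\gamma\|^2/p$ is uniformly integrable.

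We may thus assume $\|\gamma\|^2\le2p$. By (7), we may also restrict all expectations to $\{\|S\|\le L\}$ and use the zero estimator elsewhere.

*An auxiliary channel.* Model $Q_l$ is equivalent to observing $\Lambda(l)^{1/2}\gamma$ in standard Gaussian noise, where block $k$ of the precision $\Lambda(l)$ is $M_k^2(\varsigma_k\Delta_k+lM_k)^{-1}$. Increasing the precision cannot increase the Bayes loss. By the bounds on $M_k$ and $\Delta_k$, there is a constant $\tau_0>0$, depending on $\varepsilon$, such that

$$\Lambda(\lambda+\varepsilon)+\tau_0S\ \preceq\ \Lambda(\lambda)\ \preceq\ \Lambda(\lambda-\varepsilon)-\tau_0S.\tag{15}$$

Let $\Lambda'$ be a function of $S$ with $0\preceq\Lambda'\preceq CI$. Consider the Gaussian experiment, again denoted by $Q$,

$$x'=\Lambda'^{1/2}\gamma+g',\qquad Y_\tau=\tau S^{1/2}\gamma+B_\tau\quad(0\le\tau\le\tau_0),$$

where $g'$ is standard Gaussian and $B$ is an independent Brownian motion. Let $\bar\gamma_\tau$ be the posterior mean given $x'$, $W$ and $Y$ up to time $\tau$. Define

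$$T=\int_0^{\tau_0}\|\gamma-\bar\gamma_\tau\|_S^2\,d\tau,\qquad \iota=\log\frac{dQ(Y\mid\gamma,W)}{dQ(Y\mid x',W)}.$$

Girsanov's theorem, applied in the two filtrations, gives

$$\iota=\tfrac12T+\int_0^{\tau_0}(\gamma-\bar\gamma_\tau)^TS^{1/2}\,dB_\tau.\tag{16}$$

By Bayes' formula, we also have $\iota=\log\int e^{G_0}d\pi-\log\int e^{G_0+G_1}d\pi$, where

$$G_0(\gamma')=g'^T\Lambda'^{1/2}(\gamma'-\gamma)-\tfrac12\|\gamma'-\gamma\|^2_{\Lambda'},\qquad G_1(\gamma')=B_{\tau_0}^TS^{1/2}(\gamma'-\gamma)-\tfrac{\tau_0}2\|\gamma'-\gamma\|_S^2.$$

Given $(\gamma,W)$, $\iota$ is therefore a $C\sqrt p$-Lipschitz function of standard Gaussian variables. The stochastic integral in (16) has quadratic variation at most $Cp$. Hence both $\iota$ and $T$, after conditional centering, are sub-Gaussian with variance proxy $Cp$.

Let $P'$ be any law with the same marginal of $(\gamma,W)$ whose conditional divergence from $Q$ is at most $\mathcal D$. By (I3), Jensen's inequality and Theorem 1,

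$$E_{P'}\iota=E_Q\iota+o(p),\qquad E_{P'}T=E_QT+o(p).\tag{17}$$

*Upper bound on accuracy.* Take $\Lambda'=\Lambda(\lambda)$ and $x'=N^{-1/2}x$. Under $P'$, draw $x$ from the true model and add the channel $Y$ with independent noise. By (15) and (16),

$$E_Q\iota=\tfrac12E_QT\ge\tfrac12\tau_0\,p\,R(\lambda-\varepsilon)-o(p).$$

On the other hand,

$$E_{P'}\iota=I_{P'}(\gamma;Y\mid x,W)+E\,\mathrm{KL}\{P'(Y\mid x,W)\,\|\,Q(Y\mid x,W)\}.$$

The mutual information is at most $\frac12\tau_0E\|\gamma-E_P(\gamma\mid x,W)\|_S^2$. This follows by comparing the law of $Y$ with Brownian motion with drift $S^{1/2}E_P(\gamma\mid x,W)$. The second term is at most $E\mathcal D=o(p)$, by data processing and the chain rule. By (17), the true Bayes loss is at least $pR(\lambda-\varepsilon)-o(p)$.

*Lower bound on accuracy.* Take $\Lambda'=\Lambda(\lambda)-\tau_0S$. The statistic $\Lambda'^{1/2}x'+S^{1/2}Y_{\tau_0}$ is sufficient for $\gamma$. Its law is $\mathcal N\{\Lambda(\lambda)\gamma,\Lambda(\lambda)\}$, which is also the law of $MN^{-1}x$ under (4).

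The analyst can therefore draw $(x',Y)$ from its conditional law given that this statistic equals the observed $MN^{-1}x$. This uses only $(x,S)$. Under (4), the result is exactly the auxiliary experiment. Under the true model it has a law $P'$ to which (17) applies, by data processing. Define

$$\widehat\gamma=\frac1{\tau_0}\int_0^{\tau_0}E(\bar\gamma_\tau\mid x,S)\,d\tau,$$

where the expectation is over the analyst's draw.

The precision at time $\tau$ lies between $\Lambda(\lambda+\varepsilon)$ and $\Lambda(\lambda)$. Thus $\bar\gamma_\tau$ is the working posterior mean after Gaussian noise of covariance at most $\varepsilon M$ has been added to $x$. By Jensen's inequality, (17) and (15),

$$E_P\|\gamma-\widehat\gamma\|_S^2\le\tau_0^{-1}E_{P'}T\le pR(\lambda+\varepsilon)+o(p).$$

Proposition 1 converts the two loss bounds into the stated accuracy bounds. ∎

### 7.5 Proofs of the corollaries

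**Proof of Corollary 1.** Put $m=\int t(u-t)^{-1}dH$ and $U=\int t^2(u-t)^{-1}dH=um-1$. The measure $t^2H_v/(1+v)$ is a semicircle law with mean $1+2v$ and variance $v(1+v)$. Its Stieltjes equation is

$$uU=(U+1)(1+v+vU).$$

This is equivalent to $U=m(1+v+vU)$, and also to $um(1-vm)=1+m$.

Lemma S1 gives $\theta=1+cm$, $1+\zeta m_0=\theta m_1=-m$ and $1+\zeta m_1=\theta m_2=-U$. Substituting these, the last two forms of the equation become

$$(v+c)m_2=v(1+\zeta m_1)+c(1+v)m_1,\qquad (v+c)m_1=v(1+\zeta m_0)+cm_0.$$

The functions $1+\zeta m_0$ and $1+\zeta m_1$ are the Stieltjes transforms of $s\mu$ and $s\delta_1\mu$. Uniqueness of Stieltjes transforms gives the stated $\delta_1$ and $\delta_2$. They are continuous, so they satisfy (12) by (13). Equation (5) follows from

$$\frac{h_\beta^2}{p}\Big(\lambda+\frac{\varsigma_kvc_k}{v+c_k}\Big)=\frac1n+\frac{h_k^2}{n_w+p_k/v}.\qquad∎$$

**Proof of Corollary 2.** Let $\zeta=s+i\xi$ with $s\in[0,L]$ and $\xi\le1$. By Lemma S1, $\delta_{a,\xi}(s)$ is the $a$th moment of the probability measure proportional to

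$$(\xi+t|\operatorname{Im}\theta|)\,|t-u|^{-2}H(dt).$$

The first factor varies over $t$ by a ratio of at most $\kappa^2$. By (6) and Cauchy–Schwarz,

$$\int|t-u|^{-2}dH\le\kappa^2/c,\qquad |u|\le|\zeta|+c+\sqrt{cb_2}.$$

This probability measure therefore dominates $c_0H$, for some $c_0>0$ that depends only on $\kappa$. Hence $\delta_{2,\xi}-\delta_{1,\xi}^2\ge c_0(b_2-1)$.

Let $\xi\to0$ slowly enough. For blocks containing a fraction $1-o_p(1)$ of the variants, we then have $\Delta_k\succeq\frac12c_0(b_2-1)I$. In those blocks, $\Lambda(l)\preceq t_*I$ for every $l>0$, where $t_*=2\kappa^2/\{c_0(b_2-1)\}$.

The working posterior factorizes over blocks. If the precision in a block is raised to $t_*I$, its coordinates become independent scalar problems. Its Bayes loss given $W$ is then $\mathrm{mmse}(t_*)\operatorname{tr}S_k$. Thus $R(l)\ge\mathrm{mmse}(t_*)-o(1)$, and Theorem 3(a) completes the proof. ∎

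**Proof of Corollary 3.** For Gaussian effects,

$$R(\lambda)=p^{-1}E\sum_j\frac{s_j}{1+M_{jj}^2/N_{jj}}.$$

By (12), (13), Lemma S1 and $\int s\,d\mu=1$, this tends to $1-\Phi(c)$. Theorem 3(b) gives the limit of $A^2_{\rm opt}$.

By (6), $u=\zeta-c-cb_2/\zeta+O(\zeta^{-2})$ at infinity. For each $t$, the function $1/(t-u)$ is therefore the Stieltjes transform of a probability measure $\nu_t$ with mean $t+c$ and variance $cb_2$. The Stieltjes transform of $s\delta_a\mu$ is

$$b_a+\zeta m_a=\int\frac{t^{a+1}}{t-u}\,dH(t),$$

so $s\delta_a\mu=\int t^{a+1}\nu_t\,dH(t)$.

Let $T_1\sim t^2H/b_2$ and, given $T_1$, let $T_2\sim\nu_{T_1}$. Then $T_2\sim s\delta_1\mu/b_2$ and $E(T_1\mid T_2=s)=\delta_2(s)/\delta_1(s)$. Hence

$$\Phi(c)=b_2\,E\,\frac1{\lambda+E(T_1\mid T_2)}.$$

Both bounds follow from Jensen's inequality and $ET_1=b_3/b_2$.

The bound $E\{T_1-E(T_1\mid T_2)\}^2\le E(T_1-T_2+c)^2=cb_2$ gives the limit as $c\to0$.

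For large $c$, (6) gives $|u-t|\ge\sqrt{cb_2}-\kappa$ for all $t$ in the support of $H$ and all $\zeta$. Since $\operatorname{Im}(t-u)^{-1}=\operatorname{Im}u/|t-u|^2$, the densities $d\nu_t/d\nu_{t'}$ tend to one uniformly. Thus $E(T_1\mid T_2)\to ET_1$, which gives the limit as $c\to\infty$. ∎
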